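\documentclass[pra,twocolumn,amssymb,amsmath,aps]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Certifying Laughlin states of any number of photons via a size-independent number of correlation measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two photon-counting measurements certify the $\nu=1/2$ Laughlin state of $N$ photons with a number of copies that does not grow with $N$. One sorts the photons by angular momentum. The other looks for a coincidence within any one fibre of a randomly displaced array. The Laughlin state always passes, while any state with infidelity $\epsilon$ fails with a probability between $\epsilon/8000$ and $\epsilon$. The resulting cost is optimal up to a constant among all quantum measurements. The proof combines a new operator inequality, relating the coincidence probability to the interaction energy, with a recently obtained bound on the spectral gap. At detection efficiency $\eta$ and without postselection, the array certifies the zero-energy manifold at an optimal cost proportional to $\eta^{-2}$. The method extends to the Moore-Read state.
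\end{abstract}

\maketitle

\section{Introduction}

Artificial magnetic fields and strong optical nonlinearities have brought fractional quantum Hall physics within reach of quantum fluids of light \cite{CC}. Laughlin states \cite{Laughlin} of photons were first proposed for driven cavities and cavity arrays \cite{UC12,Hafezi,UC13}, and few-photon versions have since been realized in a twisted optical resonator \cite{Clark} and in a superconducting circuit \cite{Wang}. Adiabatic and dissipative schemes aim at larger photon numbers \cite{Dutta,USC,Kurilovich}.

A larger droplet will also have to be recognized as a Laughlin state. Umucal\i lar, Carusotto and Wouters \cite{source} identified signatures of the two- and three-photon states in the power spectrum and in the second-order correlation function. These signatures do not come with a bound on the fidelity. For that purpose the same work points to a homodyne reconstruction of the $N$-photon amplitude, whose number of coefficients grows exponentially with $N$. Clark {\it et al.} \cite{Clark} estimated the fidelity for $N=2$ by combining correlations in angular momentum and in position.

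Quantum state verification \cite{Pallister} offers a more economical route. Protocols of polynomial cost are known for optical targets such as boson-sampling states \cite{Chabaud,Upreti}, and for gapped frustration-free ground states measured term by term \cite{Hangleiter}. For local lattice models, Zhu, Li and Chen \cite{Zhu} removed the dependence on system size by means of the detectability lemma \cite{DL}. Their construction groups the Hamiltonian into finitely many layers of commuting projectors. It does not apply to the lowest Landau level (LLL), where the interaction is a continuum of unbounded terms that fail to commute at every distance. Uniform spectral gaps have recently become available for this setting \cite{OpenAI,Scheer,Seidel}, but a gap alone does not say how often a feasible measurement detects an error.

In this article we supply that missing step. We prove that a single shot on a fibre array detects a state of low interaction energy with a probability proportional to that energy, uniformly in the photon number. The signatures of Ref.~\cite{source} thereby become a fidelity certificate for every $N$, using only passive optics and photon counting. To our knowledge this is the first verification protocol for a continuum fractional quantum Hall state whose cost is independent of its size.

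\section{System Hamiltonian and the zero-energy manifold}
\label{sec:system}

We consider the transverse modes of the cavity of Ref.~\cite{source} and measure lengths in units of the oscillator length $\ell$. The LLL is spanned by the Laguerre-Gauss modes $\varphi_m(z)=z^me^{-|z|^2/2}/\sqrt{\pi m!}$, with annihilation operators $a_m$. It contains the displaced and tilted Gaussian beams
\be
\phi_w(z)=\pi^{-1/2}\exp\left(zw^*-|z|^2/2-|w|^2/2\right),
\ee
whose annihilation operators are
\be
b_w=e^{-|w|^2/2}\sum_m\frac{w^m}{\sqrt{m!}}\,a_m .
\label{bw}
\ee
We write $n_w=b_w^\dagger b_w$ and $d\mu(w)=d^2w/\pi$. In units of the Haldane pseudopotential $\upsilon_0=\hbar g_{nl}/2\pi\ell^2$, the contact interaction in the LLL is
\be
H=\int d\mu(w)\,b_w^{\dagger2}b_w^2=\sum_{i<j}P_{ij},
\label{H}
\ee
where $P_{ij}$ projects photons $i,j$ onto zero relative angular momentum.

Let $P$ be the projector onto the kernel of $H$. A symmetric polynomial that vanishes at $z_i=z_j$ is divisible by $(z_i-z_j)^2$. The only zero-energy state with $N$ photons and total angular momentum $N(N-1)\hbar$ is therefore the Laughlin state
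\be
\Psi_N\propto\prod_{i<j}(z_i-z_j)^2\,e^{-\sum_i|z_i|^2/2},
\ee
which occupies only the modes $m\le2N-2$. The other zero-energy states describe different photon numbers, quasiholes and edge excitations.

We denote by $\Delta\in(0,1]$ any number such that
\be
H\ge\Delta\,(1-P)
\label{gap}
\ee
for all photon numbers. Seidel and Tang \cite{Seidel} give $\Delta=3/250$ on the plane. This is their Eq.~(29) combined with their Eq.~(16), and its proof is in the archived material cited there. They also report a candidate proof by Shen of the value $1/3$. Equation~(\ref{gap}) is the only nontrivial external input to our results on the Laughlin state, and we keep $\Delta$ explicit so that better bounds can be inserted.

As in the equal-time measurements of Ref.~\cite{source}, the photons of one shot are taken to share a single temporal and polarization mode, with the rotation of the fluid frozen or compensated. Different shots are independent.

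\section{Coincidences in a fibre array}
\label{sec:array}

We image the field onto non-overlapping circular apertures of unit radius. Their centres $w_j$ form a triangular lattice of spacing $2$, which is shifted before each shot by a vector drawn uniformly from its unit cell. The average $\E$ over this shift obeys
\be
\E\sum_jf(w_j)=\sigma\!\int\! d\mu(w)f(w),\qquad\sigma=\frac{\pi}{2\sqrt3}.
\label{average}
\ee
For now the array is unbounded. Behind aperture $j$, a single-mode fibre matched to $\phi_{w_j}$ collects the normalized mode
\be
\chi_j=\kappa^{-1/2}\,1_{|z-w_j|<1}\,\phi_{w_j},\qquad\kappa=1-e^{-1}.
\ee
These modes have disjoint supports and are exactly orthonormal. A total efficiency $\eta$, which includes the fibre coupling, is described by the detected modes $c_j=\sqrt\eta\,a(\chi_j)+\sqrt{1-\eta}\,e_j$. Here $a(\chi_j)$ annihilates $\chi_j$, and the auxiliary modes $e_j$ are in the vacuum.

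The apertures do not distort the Gaussian modes as seen from the LLL. For every LLL state $\psi$ we have (cf. Appendix~\ref{app:modes})
\be
c_j\psi=\sqrt t\;b_{w_j}\psi,\qquad t=\eta\kappa .
\label{cb}
\ee
Since $b_w\psi$ is again an LLL state, this replacement can be made in any normally ordered product.

The number of photon pairs that share a fibre is
\be
A=\frac12\sum_jc_j^{\dagger2}c_j^2 .
\ee
A shot fails if $A\ge1$. Let $\Theta$ be the projector onto this event, and let $T$ be the vacuum expectation of $\E\,\Theta$ over the modes $e_j$. A state $\rho$ then fails with probability $\Tr(T\rho)$. Our central result is that, on the whole LLL Fock space,
\be
\frac{\lambda H}{1+3\eta+2\eta H}\le T\le\lambda H,
\label{main}
\ee
where
\be
\lambda=\sigma t^2/2=(0.1811\ldots)\,\eta^2 .
\ee
This inequality does not assume a gap. Its upper bound is attained for two photons, and the ratio of the two bounds tends to one at each photon number as $\eta\to0$.

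To prove it we may fix the photon number, so that all operators are bounded. Equations~(\ref{H}), (\ref{average}) and (\ref{cb}) give, between LLL states,
\be
\E A=\lambda H .
\label{first}
\ee
The mean of $A$ is thus the spatial integral of the unnormalized second-order correlation function at zero separation. As $\Theta\le A$, the upper bound follows. In particular, a zero-energy state never fails.

The mean alone gives no useful lower bound, because it could come from very rare shots containing many pairs. This possibility is excluded by the estimate
\be
\E A^2\le\lambda H\,(1+3\eta+2\eta H),
\label{second}
\ee
which is derived in Appendix~\ref{app:second}. We exploit it through an operator form of the second-moment method of probability theory. For any two LLL vectors $\psi$ and $\xi$, the relations $\|\Theta\psi-A\xi\|^2\ge0$ and $\Theta A=A$ imply
\be
\langle\psi|\Theta|\psi\rangle\ge2\,{\rm Re}\langle\psi|A|\xi\rangle-\langle\xi|A^2|\xi\rangle .
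\label{variational}
\ee
We choose $\xi=(1+3\eta+2\eta H)^{-1}\psi$, which does not depend on the shift of the array, and apply $\E$. By Eq.~(\ref{first}), the first term is twice the expectation value in $\psi$ of the left side of Eq.~(\ref{main}). By Eq.~(\ref{second}), the term subtracted is at most that expectation value. This proves Eq.~(\ref{main}).

Number resolution is not essential for this test. A balanced splitter and two threshold detectors on each fibre register two or more photons as a coincidence with probability at least $1/2$, so the lower bound is at worst halved.

\section{Fidelity of the Laughlin state}
\label{sec:fidelity}

We now set $\eta=1$ and return to losses in Sec.~\ref{sec:loss}. In each shot one of two tests is chosen with equal probability.

The first test sorts the light into the modes $\varphi_0,\ldots,\varphi_{2N-2}$ and a remainder, and counts the photons. It is passed if the remainder is empty, there are $N$ photons, and their angular momenta add up to $N(N-1)\hbar$. We call the corresponding projector $Z$.

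The second test is that of Sec.~\ref{sec:array}, restricted to the apertures with
\be
|w_j|^2\le R_N^2=3N+\ln(400/\Delta).
\label{radius}
\ee
It uses about $2.7N$ fibres at large $N$, and we call its failure operator $T_N$.

The failure operator of the full protocol is $W=(1-Z+T_N)/2$. We claim that, for every $N\ge2$,
\be
\frac{1-|\Psi_N\rangle\langle\Psi_N|}{46+92/\Delta}\le W\le1-|\Psi_N\rangle\langle\Psi_N| .
\label{W}
\ee
This holds on the Fock space of all transverse modes. Nothing is assumed about the photon number of the unknown state, or about its lying in the LLL.

The Laughlin state passes both tests, so $W\Psi_N=0$. Together with $0\le W\le1$, this gives the upper bound and reduces the lower bound to vectors $\psi\perp\Psi_N$. For such a vector, $Z\psi$ is an LLL state that is orthogonal to $\Psi_N$ and has the same photon number and angular momentum. It is therefore orthogonal to the entire kernel of $H$. The function $x/(4+2x)$ is increasing, so Eqs.~(\ref{gap}) and (\ref{main}) bound the failure probability of $Z\psi$ on the unbounded array. Discarding the apertures outside $R_N$ reduces this bound by at most one percent (cf. Appendix~\ref{app:finite}). Hence
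\be
\|T_N^{1/2}Z\psi\|^2\ge s\,\|Z\psi\|^2,\qquad s=\frac{0.99\,\lambda\Delta}{4+2\Delta}.
\label{s}
\ee
Put $y=\|(1-Z)\psi\|$. Since $T_N\le1$, the triangle inequality gives $\sqrt s\,\|Z\psi\|\le\|T_N^{1/2}\psi\|+y$. Squaring and adding $sy^2$ to both sides, we find
\begin{align}
s\|\psi\|^2&\le2\langle\psi|T_N|\psi\rangle+(2+s)y^2\nonumber\\
&\le(4+2s)\langle\psi|W|\psi\rangle .
\end{align}
Finally $s<0.03$ and $0.99\lambda/4.06>1/23$, which establishes Eq.~(\ref{W}).

The failure rate $p=\Tr(W\rho)$ thus determines the many-body infidelity $\epsilon=1-\langle\Psi_N|\rho|\Psi_N\rangle$ up to a constant factor. With $\Delta=3/250$,
\be
\epsilon/8000\le p\le\epsilon\qquad\text{for all }N .
\ee
A source whose infidelity, averaged over the shots, is at least $\epsilon$ passes
\be
M=\left\lceil\left(46+\frac{92}{\Delta}\right)\frac{\ln(1/\delta)}{\epsilon}\right\rceil
\label{M}
\ee
consecutive shots with probability at most $\delta$. The large prefactor comes mostly from the gap bound, and it would drop to $322$ for $\Delta=1/3$.

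No measurement does better by more than a constant. Any procedure with error probability at most $\delta$, even one acting jointly on all copies, requires
\be
M\ge\frac{\ln(1/2\delta)}{-\ln(1-\epsilon)}
\label{lower1}
\ee
(cf. Appendix~\ref{app:lower}). For $\epsilon\le1/2$ and $\delta\le1/4$ the optimal cost is therefore of order $\epsilon^{-1}\ln(1/\delta)$, uniformly in $N$.

\section{Photon losses}
\label{sec:loss}

Under the weak driving of Ref.~\cite{source}, the $N$-photon component is selected by $N$-fold coincidences. Suppose that both tests count all of the light, including the part that enters no fibre, and that all channels have the same efficiency. Uniform loss commutes with passive optics. Conditioned on $N$ detections, the tests then act as lossless tests on the state of the $N$ surviving photons. Equation~(\ref{M}) certifies this state, with $M$ the number of $N$-fold events.

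Such events become rare as $N$ grows, so it is useful to ask what can be certified without them. The zero-energy manifold is a natural target. It is preserved by photon loss, and Ref.~\cite{source} inferred from the power spectrum that the steady state at the Laughlin resonance lies close to it.

Let $\rho$ be any LLL state, with weight $\epsilon=\Tr[(1-P)\rho]$ outside this manifold. Equations~(\ref{gap}) and (\ref{main}) give
\be
\Tr(T\rho)\ge\frac{\lambda\Delta\,\epsilon}{4+2\Delta}\ge\frac{\eta^2\epsilon}{12+23/\Delta}.
\ee
With $\Delta=3/250$, the absence of coincidences on the unbounded array in
\be
M=\left\lceil2000\,\frac{\ln(1/\delta)}{\eta^2\epsilon}\right\rceil
\ee
shots therefore excludes a weight of $\epsilon$ or more at significance $\delta$. No shot is discarded, and the efficiency enters as $\eta^2$ however many photons are present. This is again optimal up to a constant. Any procedure that solves the same problem from the surviving light requires (cf. Appendix~\ref{app:lower})
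\be
M\ge\frac{\ln(1/2\delta)}{-\ln(1-\eta^2\epsilon)} .
\label{lower2}
\ee

The individual state $\Psi_N$ behaves differently. For $0<\eta<1$, certifying it before the loss with error probability $1/4$ requires
\be
M\ge\frac{N(1-\eta)\ln2}{\eta\,\epsilon^2}
\label{lower3}
\ee
shots, whatever the measurement. The obstruction is that a missing photon is hard to tell from an undetected one. A size-independent certificate for $\Psi_N$ itself thus needs either postselection or an efficiency that approaches one.

\section{Moore-Read and Read-Rezayi states}
\label{sec:RR}

The same array applies to states in which up to $r-1$ photons may meet. Their parent Hamiltonian \cite{RR} is
\be
H_r=r\!\int\! d\mu(w)\,h_w,\qquad h_w=\binom{n_w}{r}=\frac{b_w^{\dagger r}b_w^r}{r!},
\label{Hr}
\ee
with $H_2=H$. A shot now fails if some fibre registers at least $r$ photons. We show in Appendix~\ref{app:r} that the failure operator $T^{(r)}$ obeys
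\be
\frac{\lambda_rH_r}{C_r(1+H_r)}\le T^{(r)}\le\lambda_rH_r,\qquad\lambda_r=\frac{\sigma t^r}{r},
\label{mainr}
\ee
where $C_r$ depends only on $r$.

The argument of Sec.~\ref{sec:fidelity}, used with the unbounded array, then covers any state that is the only zero mode of $H_r$ with its photon number and angular momentum. The projector $Z$ selects these two quantum numbers within the LLL. For $r=3$, even $N$ and angular momentum $N(N-2)\hbar/2$, this state is the bosonic Moore-Read state \cite{MR,RR}. Seidel and Tang \cite{Seidel} give a computer-assisted proof that the planar gap of $H_3$ is at least $2/15$ for all $N$. The Moore-Read state is therefore also certified by $O(\epsilon^{-1}\ln(1/\delta))$ copies, uniformly in $N$. For the Read-Rezayi states with $r\ge4$, Eq.~(\ref{mainr}) holds as stated, but the size-independent cost is conditional on a uniform gap.

\section{Conclusion}

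We have shown that angular-momentum counting and same-fibre coincidences bound the fidelity of a photonic Laughlin state for every photon number, at a cost that is independent of $N$ and optimal up to a constant. The coincidence test alone certifies the zero-energy manifold at any detection efficiency, again at optimal cost.

These results concern measurement and do not improve the rate at which the state is prepared. They also assume matched modes and no dark counts. Such imperfections add up over the fibres, so their tolerated level per fibre decreases with $N$. Finally, for the individual Laughlin state under loss and without postselection we have obtained only the lower bound (\ref{lower3}), and the optimal cost remains open.

\appendix

\section{Modes collected by the apertures}
\label{app:modes}

Let $u(z)=f(z)e^{-|z|^2/2}$ be a single-photon LLL wave function. Then
\be
\phi_w^*(z)\,u(z)=\pi^{-1/2}e^{-|z-w|^2}g(z),
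\ee
where $g(z)=f(z)e^{-zw^*+|w|^2/2}$ is entire and $g(w)=u(w)$. The average of $g$ over any circle centred on $w$ equals $g(w)$. Integrating over the unit disc and over the plane, we obtain $\kappa\sqrt\pi\,u(w)$ and $\sqrt\pi\,u(w)$, respectively. Hence $\langle\chi_j|u\rangle=\sqrt\kappa\,\langle\phi_{w_j}|u\rangle$, which proves Eq.~(\ref{cb}).

We also need a sampling estimate of a kind that is standard for entire functions. For an LLL state $\psi$, Eq.~(\ref{bw}) shows that the vector
\be
G(z)=e^{r(|z|^2/2-zw^*+|w|^2/2)}\,b_z^r\psi
\ee
is entire in $z$. It satisfies $G(w)=b_w^r\psi$ and $\|b_z^r\psi\|^2=e^{-r|z-w|^2}\|G(z)\|^2$. The average of $\|G\|^2$ over a circle centred on $w$ is at least $\|G(w)\|^2$. For every radius $R$ it follows that
\be
(1-e^{-rR^2})\,h_w\le r\int_{|z-w|<R}d\mu(z)\,h_z .
\ee
We let $R\to\infty$, or alternatively set $R=1$ and sum over the disjoint apertures. This gives
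\be
h_w\le H_r,\qquad\sum_jh_{w_j}\le\frac{H_r}{1-e^{-r}},
\label{sampling}
\ee
for every shift of the array.

\section{Second moment of the number of pairs}
\label{app:second}

Here $r=2$. Normal ordering of the independent modes $c_j$ gives
\be
A^2=A+\sum_jc_j^{\dagger3}c_j^3+\frac14\sum_{j,k}c_j^{\dagger2}c_k^{\dagger2}c_k^2c_j^2 .
\label{A2}
\ee
We introduce the positive operators
\be
K=\int\! d\mu\;b_w^{\dagger2}n_wb_w^2,\qquad Q=\int\! d\mu\;b_w^{\dagger2}Hb_w^2 .
\ee
By Eqs.~(\ref{average}) and (\ref{cb}), the second term of Eq.~(\ref{A2}) averages to $\sigma t^3K$. Between LLL states the last term equals
\be
\frac{t^4}{2}\sum_jb_{w_j}^{\dagger2}\Big(\sum_kh_{w_k}\Big)b_{w_j}^2 .
\ee
We bound the inner sum with Eq.~(\ref{sampling}) and then average the outer one, obtaining
\be
\E A^2\le\lambda\left[H+2tK+\frac{t^2}{1-e^{-2}}\,Q\right].
\label{A2b}
\ee

Every integer $n\ge0$ satisfies $n\le1+\binom n2$, so that $n_w\le1+H$, an inequality also used in Ref.~\cite{Seidel}. It yields
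\be
K\le H+Q .
\label{K}
\ee

To bound $Q$ we pass to first quantization, where it is the sum of $P_{ij}P_{kl}$ over ordered pairs of disjoint pairs. Thus $H^2=H+X+Q$, where $X$ collects the products of two pair projectors with exactly one photon in common. The same $X$ appears in the sum of squares
\be
\sum_i\Big(\sum_{j\ne i}P_{ij}\Big)^2=2H+X\ge0 .
\ee
A fermionic counterpart of this decomposition is used in Ref.~\cite{Scheer}. Eliminating $X$, we find
\be
Q\le H^2+H .
\label{Q}
\ee

Equations~(\ref{A2b}), (\ref{K}) and (\ref{Q}) combine into
\be
\E A^2\le\lambda H\left[1+4t+\theta+(2t+\theta)H\right],
\ee
with $\theta=t^2/(1-e^{-2})=\eta^2\tanh(1/2)$. Since $t\le0.633\,\eta$ and $\theta\le0.463\,\eta$, we have $4t+\theta\le3\eta$ and $2t+\theta\le2\eta$. This is Eq.~(\ref{second}).

\section{Finite size of the array}
\label{app:finite}

Let $A_{\rm out}$ count the pairs in the fibres with $|w_j|>R_N$. A failure of the unbounded array requires either a failure of the retained fibres or $A_{\rm out}\ge1$. All of these counts commute, so between LLL states
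\be
T_N\ge T-\lambda\int_{|w|>R_N}d\mu\;b_w^{\dagger2}b_w^2 .
\label{TN}
\ee
On the range of $Z$ only the modes $m\le D=2N-2$ are occupied. There $b_w$ acts as the annihilation operator of a mode with squared norm
\be
q(w)=e^{-|w|^2}\sum_{m\le D}\frac{|w|^{2m}}{m!}\le2^De^{-|w|^2/2},
\ee
where we used $1\le2^{D-m}$ in each term. The expectation value of $b_w^{\dagger2}b_w^2$ in a normalized state of this range is at most $N^2q(w)^2$. The term subtracted in Eq.~(\ref{TN}) is therefore at most
\be
\lambda N^2\,16^{N-1}e^{-R_N^2}=\frac{\lambda\Delta}{400}\,\frac{N^2e^{-aN}}{16},
\ee
with $a=3-\ln16>0.227$. The last factor is at most $(2ae)^{-2}<2/3$. The correction is thus below $\lambda\Delta/600\le0.01\,\lambda\Delta/(4+2\Delta)$, as required for Eq.~(\ref{s}).

\section{Lower bounds on the number of shots}
\label{app:lower}

Suppose that a procedure on $M$ copies, with acceptance operator $E$, must accept $\rho_0$ and reject $\rho_1$, each with error probability at most $\delta$. If both states dominate an operator $\tau\ge0$, then
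\be
2\delta\ge\Tr[(1-E)\rho_0^{\otimes M}]+\Tr[E\rho_1^{\otimes M}]\ge(\Tr\,\tau)^M .
\label{common}
\ee
For Eq.~(\ref{lower1}), take $\rho_0=|\Psi_N\rangle\langle\Psi_N|$ and $\tau=(1-\epsilon)\rho_0$, and let $\rho_1$ be $\tau$ plus an orthogonal state of weight $\epsilon$.

For the other two bounds we use the fact that uniform loss maps an $n$-photon state to
\be
\sum_{k=0}^n\binom nk\eta^k(1-\eta)^{n-k}\rho^{(k)},
\label{losschannel}
\ee
where $\rho^{(k)}$ is its normalized $k$-photon reduced state.

Consider the two-photon Laughlin and centre-of-mass states $\psi_\mp=(|101\rangle\mp|020\rangle)/\sqrt2$ of Ref.~\cite{source}, which have $H=0$ and $H=1$. Their one-photon reduced states coincide. Let $\rho_0$ be the image of $\psi_-$ under loss, and $\rho_1$ the image of a mixture of $\psi_-$ and $\psi_+$ with weights $1-\epsilon$ and $\epsilon$. Both dominate $\tau=\rho_0-\eta^2\epsilon\,|\psi_-\rangle\langle\psi_-|\ge0$, whose trace is $1-\eta^2\epsilon$. Equation~(\ref{common}) now gives Eq.~(\ref{lower2}).

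Finally, compare $\Psi_N$ with a mixture of $\Psi_N$ and its $(N-1)$-photon reduced state, the latter having weight $\epsilon$. This mixture has infidelity $\epsilon$. By Eq.~(\ref{losschannel}), the two states are identical once the number $k$ of surviving photons is given, so all information lies in the distribution of $k$. The first distribution $p_0$ is binomial with parameters $N$ and $\eta$. The second obeys
\be
\frac{p_1(k)}{p_0(k)}=1+\epsilon\,\frac{N\eta-k}{N(1-\eta)} .
\ee
Their chi-squared divergence is $x=\epsilon^2\eta/[N(1-\eta)]$, and for $M$ shots it is $(1+x)^M-1$. Error probabilities of at most $1/4$ require a total variation distance of at least $1/2$, and hence a divergence of at least $1$ by the Cauchy-Schwarz inequality. Thus $Mx\ge\ln2$, which is Eq.~(\ref{lower3}).

\section{Clusters of $r$ photons}
\label{app:r}

We now take $A=\sum_jc_j^{\dagger r}c_j^r/r!$, so that $\E A=\lambda_rH_r$. This gives the upper bound in Eq.~(\ref{mainr}). By Eq.~(\ref{variational}) with $\xi=[C_r(1+H_r)]^{-1}\psi$, the lower bound follows once we show that
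\be
\E A^2\le\lambda_rC_r(H_r+H_r^2).
\label{secondr}
\ee
Below, $C$ denotes constants that depend only on $r$, and
\be
Q_r=\frac{r}{r!}\int d\mu\;b_w^{\dagger r}H_rb_w^r .
\ee

Normal ordering of $A^2$ produces one uncontracted term and the single-fibre terms $\sum_jc_j^{\dagger r+k}c_j^{r+k}$ with $0\le k<r$. As in Appendix~\ref{app:second}, the average of the former is at most $\lambda_rt^rQ_r/(1-e^{-r})$. For the latter we use $b_w^{\dagger k}b_w^k\le C(1+h_w)\le C(1+H_r)$. Since $t\le1$,
\be
\E A^2\le C\lambda_r(H_r+Q_r).
\label{A2r}
\ee

It remains to bound $Q_r$. By Wick's theorem, $H_r^2-Q_r$ is a linear combination of the operators
\be
X_k=\iint d\mu(w)d\mu(z)\,\langle\phi_w|\phi_z\rangle^{r-k}\,b_w^{\dagger r}b_z^{\dagger k}b_w^kb_z^r
\ee
with $0\le k<r$, where $|\langle\phi_w|\phi_z\rangle|=e^{-|w-z|^2/2}$. The Cauchy-Schwarz inequality and the symmetry between $w$ and $z$ give
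\be
|\langle X_k\rangle|\le\iint d\mu(w)d\mu(z)\,e^{-|w-z|^2/2}\,\langle b_z^{\dagger r}\,b_w^{\dagger k}b_w^k\,b_z^r\rangle .
\ee
The operator $b_w^{\dagger k}b_w^k$ is a polynomial in $n_w$ of degree less than $r$. For any $\alpha>0$ there is therefore a constant $B_\alpha$ such that $b_w^{\dagger k}b_w^k\le\alpha h_w+B_\alpha$. In the first resulting term we bound the Gaussian by one, and in the second we integrate it over $w$. This yields
\be
|\langle X_k\rangle|\le C\alpha\langle Q_r\rangle+CB_\alpha\langle H_r\rangle .
\ee
We fix $\alpha$, depending only on $r$, so small that the terms in $\langle Q_r\rangle$ add up to at most $\langle Q_r\rangle/2$. Then $Q_r\le2H_r^2+CH_r$, and Eq.~(\ref{A2r}) implies Eq.~(\ref{secondr}).

\begin{thebibliography}{99}
\bibitem{CC} I. Carusotto and C. Ciuti, Rev. Mod. Phys. {\bf 85}, 299 (2013).
\bibitem{Laughlin} R. B. Laughlin, Phys. Rev. Lett. {\bf 50}, 1395 (1983).
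\bibitem{UC12} R. O. Umucal\i lar and I. Carusotto, Phys. Rev. Lett. {\bf 108}, 206809 (2012).
\bibitem{Hafezi} M. Hafezi, M. D. Lukin, and J. M. Taylor, New J. Phys. {\bf 15}, 063001 (2013).
\bibitem{UC13} R. O. Umucal\i lar and I. Carusotto, arXiv:1210.3070.
\bibitem{Clark} L. W. Clark, N. Schine, C. Baum, N. Jia, and J. Simon, Nature {\bf 582}, 41 (2020).
\bibitem{Wang} C. Wang {\it et al.}, Science {\bf 384}, 579 (2024).
\bibitem{Dutta} S. Dutta and E. J. Mueller, Phys. Rev. A {\bf 97}, 033825 (2018).
\bibitem{USC} R. O. Umucal\i lar, J. Simon, and I. Carusotto, arXiv:2105.06751.
\bibitem{Kurilovich} P. D. Kurilovich, V. D. Kurilovich, J. Lebreuilly, and S. M. Girvin, SciPost Phys. {\bf 13}, 107 (2022).
\bibitem{source} R. O. Umucal\i lar, I. Carusotto, and M. Wouters, {\it Probing few-particle Laughlin states of photons via correlation measurements}, arXiv:1311.7550.
\bibitem{Pallister} S. Pallister, N. Linden, and A. Montanaro, Phys. Rev. Lett. {\bf 120}, 170502 (2018).
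\bibitem{Chabaud} U. Chabaud, F. Grosshans, E. Kashefi, and D. Markham, arXiv:2006.03520.
\bibitem{Upreti} V. Upreti and U. Chabaud, arXiv:2411.04688.
\bibitem{Hangleiter} D. Hangleiter, M. Kliesch, M. Schwarz, and J. Eisert, arXiv:1602.00703.
\bibitem{Zhu} H. Zhu, Y. Li, and T. Chen, {\it Efficient verification of ground states of frustration-free Hamiltonians}, arXiv:2206.15292.
\bibitem{DL} D. Aharonov, I. Arad, Z. Landau, and U. Vazirani, arXiv:1011.3445.
\bibitem{OpenAI} OpenAI, {\it A Fock-space inequality and the Laughlin spectral gap}, preprint (2026), github.com/openai/math.
\bibitem{Scheer} M. G. Scheer and E. Khalaf, {\it A hierarchy of exact lower bounds on the Laughlin spectral gap}, arXiv:2610.18854.
\bibitem{Seidel} A. Seidel and X. Tang, {\it A spectator-oscillator proof of a spectral gap for the bosonic Moore-Read parent Hamiltonian}, arXiv:2612.41373.
\bibitem{RR} N. Read and E. Rezayi, Phys. Rev. B {\bf 59}, 8084 (1999).
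\bibitem{MR} G. Moore and N. Read, Nucl. Phys. B {\bf 360}, 362 (1991).
\end{thebibliography}

\end{document}
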